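\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\inv}{^{-1}}
\newcommand{\rev}{^{\mathrm{rev}}}
\newcommand{\abs}[1]{\vert #1\vert}
\newcommand{\set}[1]{\{ #1 \}}
\newcommand{\ovr}[1]{\overline{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Definition of Word Hyperbolic Groups without Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group is shown to be word hyperbolic if and only if its elements can
be put in bijection with a set of words, in any manner at all, so that
the multiplication table is context--free. All context--free
multiplication tables of finitely generated groups are determined, and
hyperbolic groups are also characterized by means of multiple
context--free tables of dimension two.
\end{abstract}

\maketitle

\section{Introduction}

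Several classes of groups can be defined by asking that a simple
machine be able to check computations in the group. Usually the
machine is given words in a set of generators, as in the theory of
context--free word problems~\cite{MS} and that of automatic
groups~\cite{E+}. If other ways of writing group elements are
admitted, the class may grow considerably. Automatic groups become the
Cayley automatic groups of~\cite{KKM}, among which are the Heisenberg
group and the solvable Baumslag--Solitar groups; see also~\cite{BET}.
We show here that the class of word hyperbolic groups does not grow at
all.

A \emph{naming} of a group $G$ is a surjective function $\nu:R\to G$
defined on a set $R$ of words over a finite alphabet $\Sigma$. Nothing
is assumed about $R$, and $\nu$ need not have any relation to
concatenation. The words in $\nu\inv(g)$ are the names of $g$. With
$\#$ a letter outside $\Sigma$, the multiplication table of $\nu$ is
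$$
M(\nu)=\set{u\#v\#w\mid u,v,w\in R,\ \nu(u)\nu(v)\nu(w)=1}.
$$
When $\Sigma$ is a set of generators and $\nu$ is evaluation of words,
$R$ is called a combing. Gilman~\cite[Theorem 1]{Gi} proved that a
finitely generated group is word hyperbolic exactly when some regular
combing has a context--free table. Our first theorem removes both the
regularity and the generators.

\begin{theorem}\label{main}
The following are equivalent for any group $G$.
\begin{enumerate}
\item\label{h} $G$ is word hyperbolic.
\item\label{b} $M(\nu)$ is context--free for some bijective naming $\nu$.
\item\label{f} $M(\nu)$ is context--free for some naming $\nu$ in which the
identity has finitely many names.
\item\label{g} $G$ is finitely generated, and $M(\nu)$ is context--free for
some naming $\nu$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{binary}
The groups with underlying set $\set{0,1}^*$ and context--free
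multiplication table are, up to isomorphism, precisely the
nonelementary word hyperbolic groups.
\end{corollary}

An example in Section~\ref{fg} shows that the finiteness conditions in
(\ref{f}) and (\ref{g}) cannot be omitted. The next theorem, together
with Theorem~\ref{main}, describes every context--free table of every
finitely generated group. Each is a translation of the table of
geodesic words.

\begin{theorem}\label{all}
Let $\Delta^*\to G$ be a choice of generators for a word hyperbolic
group, and let $\nu$ be any naming of $G$. Then $M(\nu)$ is
context--free if and only if there are a rational transduction $\tau$
and a context--free substitution $\sigma$ such that
$\sigma(\tau(w))=\nu\inv(\ovr w)$ for every geodesic word
$w\in\Delta^*$. If $\nu$ is finite--to--one, $\sigma$ may be omitted.
\end{theorem}

One may also keep the regular combing and enlarge the class of
languages. The 2--multiple context--free languages of~\cite{S+} include
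the context--free and the tree adjoining languages. By
Salvati's theorem~\cite{Sa} they include the word problem of
$\mathbb Z^2$, and hence the table of the combing of $\mathbb Z^2$ by all
words. Thus some algebraic condition is needed, and a familiar one
suffices.

\begin{theorem}\label{two}
A finitely generated group $G$ is word hyperbolic if and only if some
regular combing has a 2--multiple context--free table, $G$ has no
infinite torsion subgroup, and the commensurator of every infinite
cyclic subgroup of $G$ is virtually cyclic.
\end{theorem}

For torsion--free groups the algebraic condition says just that
nontrivial elements have cyclic centralizers. We do not know whether
Theorem~\ref{two} holds for multiple context--free languages of higher
dimension.

Duncan and Gilman~\cite{DG} took Gilman's theorem as the basis for a
definition of word hyperbolic semigroups, which have been studied
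further in~\cite{CM,CP,NB}. That definition uses regular combings, and
the fellow traveller property obtained for them
in~\cite[Section 4]{DG} is a forerunner of Theorem~\ref{all}.
Arbitrary namings appear in a theorem of Oliver and Thomas~\cite{OT}:
the finitely generated groups whose tables can be checked by a
synchronous finite automaton are the virtually abelian ones.

From~\cite[Section 5]{Gi} we borrow the rank of a nonterminal and the
idea of shortening the words derived from nonterminals of rank zero.
With little change the argument given there applies to combings which
are not regular. It does not apply to namings, because a name is not a
path and its subwords have no values in $G$. The main work in proving
Theorem~\ref{main} is to recover paths from the table.

\section{Preliminaries}

A choice of generators is a surjective monoid homomorphism
$\Delta^*\to G$, written $w\mapsto\ovr w$, where $\Delta$ is a finite
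alphabet with formal inverses which the homomorphism respects. It
determines a Cayley graph and a left--invariant word metric $d$. The
empty word is $\epsilon$, and $w\rev$ is $w$ read backwards.

\subsection{Languages}

A general reference is~\cite{Be}. A rational transduction is a binary
relation on words accepted by a finite automaton whose edges are
labelled by pairs of words. We may take the labels to have total
length at most one. Rational transductions are closed under product,
composition, inverse, and reversal of both coordinates. They carry
regular languages to regular languages and context--free languages to
context--free languages. A context--free substitution replaces each
occurrence of a letter by an arbitrary word from a context--free language
assigned to that letter. Such substitutions preserve context--free languages.

Given finitely many regular languages over $\Sigma$, there is a
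homomorphism $h$ from $\Sigma^*$ to a finite monoid which recognizes
them, meaning that $L=h\inv(h(L))$ for each of them.

\subsection{Hyperbolic Groups}

For any choice of generators of a hyperbolic group the table of all
geodesic words is context--free~\cite[Section 4]{Gi}, and the shortlex
least representatives form a regular language~\cite{E+}. Intersecting
with a regular language, we see that the shortlex combing has a
context--free table. Thus (\ref{h}) implies (\ref{b}) in
Theorem~\ref{main}. Clearly (\ref{b}) implies (\ref{f}). The
implications from (\ref{g}) to (\ref{h}) and from (\ref{f}) to
(\ref{g}) are proved in Sections~\ref{hyp} and~\ref{fg}.

We use the following criterion of Masur and Schleimer~\cite{MaS} in
the form given by Bowditch. It is a relative of \cite[Theorem 8]{Gi}.

\begin{lemma}[{\cite[Proposition 3.1]{Bo}}]\label{guess}
Suppose that each pair of vertices $x,y$ of a connected graph is
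assigned a connected subgraph $L(x,y)$ containing them. Suppose also that for
some constant $C$ every $L(x,y)$ lies in the $C$--neighborhood of
$L(x,z)\cup L(z,y)$ for all $z$, and has diameter at most $C$ if
$d(x,y)\le1$. Then the graph is hyperbolic, and $L(x,y)$ is at
uniformly bounded Hausdorff distance from every geodesic from $x$ to
$y$.
\end{lemma}

\subsection{Tripods}

A \emph{tripod} is a triple of nonempty rational transductions
$\rho_0,\rho_1,\rho_2\subset\Sigma^*\times\Sigma^*$. Its words are
$$
u_0\#u_1\#u_2=b_0\rev a_1\,\#\,b_1\rev a_2\,\#\,b_2\rev a_0,
\qquad (a_i,b_i)\in\rho_i.
$$
Subscripts are read modulo 3, so that $u_i=b_i\rev a_{i+1}$. A
shortest name is one of least length among the names of its element.

\begin{lemma}\label{tripods}
If $M(\nu)$ is context--free, there are finitely many tripods whose
words all lie in $M(\nu)$ and include every word of $M(\nu)$ made up
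of three shortest names.
\end{lemma}

\begin{proof}
Take a grammar for $M(\nu)$ in Chomsky normal form in which every
nonterminal is used. All words derived from a nonterminal contain the
same number of $\#$'s, its rank. In a derivation of $u_0\#u_1\#u_2$ a
nonterminal $A$ of rank zero derives a subword of one $u_i$. If we
exchange this subword for another word derived from $A$, the other two
names stay the same, so $u_i$ becomes another name of the same
element. Hence if $u_i$ is a shortest name, the subword is one of the
finitely many shortest words derived from $A$.

Substitute these shortest words for the nonterminals of rank zero in
all possible ways. What remains are productions $A\to\#$, productions
$A\to xB$ and $A\to Bx$ with $x\in\Sigma^*$, and productions $A\to BC$
with $B,C$ of rank one. Every derivation uses exactly one production
of the last kind. For each of these let $\rho_0$ consist of the pairs
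$(a,b)$ such that the start symbol derives $b\rev Aa$, and let
$\rho_1$ and $\rho_2$ consist of those such that $B$, respectively
$C$, derives $a\#b\rev$. The derivations involved are linear, so these
relations are rational (compare \cite[Lemma 6]{Gi}).
\end{proof}

\section{Gates and Marks}

In this section $G$ is any group and $\nu$ is a naming with
context--free table. Fix tripods as in Lemma~\ref{tripods} and a
shortest name $[g]$ for each $g\in G$. For $x,y\in G$ the \emph{side}
from $x$ to $y$ is the word $[x\inv y]$ together with the endpoints
$x$ and $y$.

A \emph{gate} $\gamma=(P,Q,\alpha,\beta)$ consists of nonempty regular
languages $P,Q$ with $PQ\subset R$ and functions $\alpha:P\to G$,
$\beta:Q\to G$ such that
$$
\nu(pq)=\alpha(p)\beta(q)\quad\text{for all } p\in P,\ q\in Q.
$$
A $\gamma$--\emph{mark} on the side from $x$ to $y$ is a factorization
$[x\inv y]=pq$ with $p\in P$ and $q\in Q$. Its \emph{position} is
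$\abs p$, and its \emph{site} is the group element
$x\alpha(p)=y\beta(q)\inv$. If $\gamma$ belongs to a set $\Gamma$ of
gates, we speak of a $\Gamma$--mark.

\begin{lemma}\label{marks}
Let $\Gamma$ be a finite set of gates. The following hold uniformly
for all pairs of $\Gamma$--marks on a common side, with sites $c,c'$.
\begin{enumerate}
\item If the difference of their positions is bounded, then $c\inv c'$
is confined to a finite set.
\item If $c\inv c'$ is confined to a finite set, then the difference
of their positions is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma=(P,Q,\alpha,\beta)$ and $\gamma'=(P',Q',\alpha',\beta')$
be in $\Gamma$. Call a word $s$ a \emph{link} from $\gamma$ to
$\gamma'$ if there are $p\in P$ with $ps\in P'$ and $q\in Q'$ with
$sq\in Q$. For any such $p$ and $q$, computing $\nu(psq)$ in two ways
gives
$$
\alpha(p)\inv\alpha'(ps)=\beta(sq)\beta'(q)\inv .
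$$
Since $p$ and $q$ vary independently, the common value $\theta(s)$
depends only on $\gamma,\gamma'$ and $s$. The subword between two
marks is a link, and $\theta(s)=c\inv c'$ if $c$ is the site of the
earlier mark. This proves (1).

Let $h$ recognize the languages of all gates in $\Gamma$. Suppose the
side is $psq$ and that $t$ is a link with $h(t)=h(s)$ and
$\theta(t)=\theta(s)$. Then $pt\in P'$ and $tq\in Q$, so
$\nu(ptq)=\alpha(p)\theta(t)\beta'(q)=\nu(psq)$. As the side is a
shortest name, $\abs s\le\abs t$. Thus $\abs s$ is determined by
$\gamma,\gamma',h(s)$ and $\theta(s)$, and (2) follows.
\end{proof}

A \emph{triangle} is a triple $(x_0,x_1,x_2)$ of elements of $G$, with
sides $u_i$ from $x_i$ to $x_{i+1}$. For each triangle fix one of our
tripods and a decomposition $u_i=b_i\rev a_{i+1}$ according to it. The
prefix $b_i\rev$ of $u_i$ and the suffix $a_i$ of $u_{i-1}$ together form
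the $i$th \emph{leg}. A mark lies on this leg if it cuts one of
these two subwords, possibly at an end.

\begin{lemma}\label{center}
There is a finite set $\Gamma_0$ of gates such that in every triangle
the three factorizations $u_i=b_i\rev\cdot a_{i+1}$ are
$\Gamma_0$--marks with a common site. Moreover the side from $x$ to
$y$ has $\Gamma_0$--marks at its beginning and end, with sites $x$ and
$y$ respectively.
\end{lemma}

\begin{proof}
Fix a tripod. For $e_i=(a_i,b_i)\in\rho_i$ put
$f_i(e_i,e_{i+1})=\nu(b_i\rev a_{i+1})$, so that $f_0f_1f_2=1$
identically. Write $*$ for a fixed element of each $\rho_i$, and define
$$
\phi_1(e_1)=f_0(*,e_1),\quad \phi_2(e_2)=f_2(e_2,*)\inv,\quad
\phi_0(e_0)=\phi_2(*)f_2(*,e_0).
$$
Setting $e_0=*$ in the identity gives $f_1=\phi_1\inv\phi_2$. Setting
$e_2=*$ then gives $f_0=\phi_0\inv\phi_1$, and consequently
$f_2=\phi_2\inv\phi_0$. From $f_i=\phi_i\inv\phi_{i+1}$ we see that
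$\phi_i(e_i)$ is determined by $b_i$ and that $\phi_{i+1}(e_{i+1})$ is
determined by $a_{i+1}$. Hence the words $b_i\rev$ and the words
$a_{i+1}$, which form regular languages, make a gate with
$\alpha=\phi_i\inv$ and $\beta=\phi_{i+1}$. In a triangle
$x_i\phi_i(e_i)\inv=x_{i+1}\phi_{i+1}(e_{i+1})\inv$, so the three
sites agree.

The union $R_0$ of the languages $PQ$ over all these gates is regular
and contains every $[g]$. Complete $\Gamma_0$ by adding the initial
gate $(\set\epsilon,R_0,1,\nu)$ and the terminal gate
$(R_0,\set\epsilon,\nu,1)$.
\end{proof}

We call these three marks \emph{central}, and their common site
$m(x_0,x_1,x_2)$ the \emph{center} of the triangle. The next lemma
carries a mark across a leg without moving its site.

\begin{lemma}\label{carry}
Every finite set $\Gamma$ of gates lies in a finite set $\Gamma'$ with
the following property. For each $\Gamma$--mark on a leg of a triangle
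there is a $\Gamma'$--mark with the same site, lying on the same leg
but on the other side belonging to that leg.
\end{lemma}

\begin{proof}
By cyclic symmetry consider leg $0$. Take an automaton for $\rho_0$
whose labels have total length at most one. For a state $e$ let
$\rho_e^-$ be the set of labels of paths from an initial state to $e$,
and $\rho_e^+$ the set of labels of paths from $e$ to a terminal
state.

Suppose the mark is on $u_0$ and has gate $(P,Q,\alpha,\beta)$. We can
divide a path accepting $(a_0,b_0)$ at some state $e$ into parts with
labels $(a_-,b_-)$ and $(a_+,b_+)$, so that the mark is
$b_+\rev\cdot b_-\rev a_1$. Now let all these words vary. Let $X$ be
the set of $(a_+,b_+)\in\rho_e^+$ with $b_+\rev\in P$, and let $Y$ be
the set of triples
$$
((a_-,b_-),(a_1,b_1),(a_2,b_2))\in\rho_e^-\times\rho_1\times\rho_2
\quad\text{with } b_-\rev a_1\in Q .
$$
Any member of $X$ and any member of $Y$ combine to give a word of the
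tripod. Therefore $b_2\rev a_-a_+\in R$, and
$$
\nu(b_2\rev a_-\cdot a_+)=
\bigl(\nu(b_1\rev a_2)\inv\beta(b_-\rev a_1)\inv\bigr)\cdot
\alpha(b_+\rev)\inv .
$$
Holding the member of $X$ fixed, we see that the first factor on the
right is a function $\alpha'$ of the word $b_2\rev a_-$. Similarly the
second factor is a function $\beta'$ of $a_+$.

The words $a_+$ which occur form a regular language $Q'$, the image of
$P\rev$ under $(\rho_e^+)\inv$. The words $b_2\rev a_-$ form a regular
language $P'$. Indeed $b_2$ ranges freely over a projection of $\rho_2$,
while $a_-$ ranges over the image under $(\rho_e^-)\inv$ of the
reverse of a right quotient of $Q$. Thus $(P',Q',\alpha',\beta')$ is a
gate. In the given triangle it provides the mark
$b_2\rev a_-\cdot a_+$ on $u_2$, with site
$x_0\beta'(a_+)\inv=x_0\alpha(b_+\rev)$ as required.

For a mark on $u_2$, define $X$ by $a_+\in Q$ and $Y$ by
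$b_2\rev a_-\in P$, and argue in the same way from
$$
\nu(b_+\rev\cdot b_-\rev a_1)=\beta(a_+)\inv\cdot
\bigl(\alpha(b_2\rev a_-)\inv\nu(b_1\rev a_2)\inv\bigr).
$$
In either case the new gate depends only on the old gate, the tripod,
the leg and the state $e$. So finitely many gates suffice.
\end{proof}

Define $\Gamma_{n+1}=\Gamma_n'$, and let $J_n(x,y)$ be the set of
sites of $\Gamma_n$--marks on the side from $x$ to $y$. This set is
finite and contains $x$ and $y$, and $J_n(gx,gy)=gJ_n(x,y)$. By
Lemma~\ref{carry}
\begin{equation}\label{thin}
J_n(x,y)\subset J_{n+1}(y,z)\cup J_{n+1}(z,x)
\quad\text{for all } x,y,z\in G.
\end{equation}

\section{Recovering Paths}\label{hyp}

Keep the notation of the last section, and suppose that $G$ is
finitely generated, with word metric $d$. We prove that $G$ is
hyperbolic. Condition~(\ref{thin}) resembles the thin triangle
condition, but so far a side might have long stretches with no marks.
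We will see that it does not. Only $\Gamma_3$--marks are used, and for
two of these on one side Lemma~\ref{marks} says that the positions are
close if and only if the sites are close.

\begin{lemma}\label{three}
For each $C$ there is $C'$ such that a point within distance $C$ of
each of the three sets $J_2(x_i,x_{i+1})$ is within $C'$ of
$m(x_0,x_1,x_2)$.
\end{lemma}

\begin{proof}
On each side choose a $\Gamma_2$--mark with site within $C$ of the
point, and assign it to a leg on which it lies. A leg involves only two
sides, so two of the marks are assigned to different legs. These two
legs have a side in common. By Lemma~\ref{carry} that side has two
$\Gamma_3$--marks with sites within $C$ of the point and with the
central mark between them. Their positions differ by a bounded amount
by Lemma~\ref{marks}(2). So they are a bounded number of positions
from the central mark, and Lemma~\ref{marks}(1) finishes the proof.
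\end{proof}

\begin{lemma}\label{lip}
The distance between $m(x,y,z)$ and $m(x,y,z')$ is uniformly bounded
when $d(z,z')\le1$.
\end{lemma}

\begin{proof}
The point $m=m(x,y,z)$ lies in $J_0(x,y)$, $J_0(y,z)$ and $J_0(z,x)$.
Applying~(\ref{thin}) twice gives each of
\begin{align*}
J_0(y,z)&\subset J_1(z,z')\cup J_1(z',y)
 \subset J_1(z,z')\cup J_2(z',z')\cup J_2(y,z'),\\
J_0(z,x)&\subset J_1(z',z)\cup J_1(x,z')
 \subset J_1(z',z)\cup J_2(z',z')\cup J_2(z',x).
\end{align*}
Up to translation there are finitely many pairs $z,z'$. Hence
$J_1(z,z')$, $J_1(z',z)$ and $J_2(z',z')$ lie within a uniform
distance $C$ of $z'$. As $z'$ belongs to $J_2(y,z')$ and $J_2(z',x)$,
the point $m$ is within $C$ of both these sets. Apply
Lemma~\ref{three} to the triangle $(x,y,z')$.
\end{proof}

\begin{lemma}\label{dense}
List the $\Gamma_0$--marks on a side in order of position. Consecutive
marks differ by a uniformly bounded amount both in position and in
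site.
\end{lemma}

\begin{proof}
Let the side run from $x$ to $y$, and let $x=z_0,\ldots,z_n=y$ be a
path in the Cayley graph. The points
$$
x,\ m(x,y,z_0),\ \ldots,\ m(x,y,z_n),\ y
$$
are the sites of a sequence of $\Gamma_0$--marks on the side, starting
at its beginning and finishing at its end. Successive points are a
bounded distance apart, by Lemma~\ref{lip} and because
$m(x,y,x)\in J_0(x,x)$ and $m(x,y,y)\in J_0(y,y)$. By
Lemma~\ref{marks}(2) the positions change in bounded steps, so they
leave no long gap. The assertion about sites now follows from
Lemma~\ref{marks}(1).
\end{proof}

Join the sites of consecutive $\Gamma_0$--marks by geodesics. In this
way each side becomes a path. Let $L(x,y)$ be the union of the paths
from $x$ to $y$ and from $y$ to $x$. By Lemmas~\ref{dense}
and~\ref{marks}(1), $J_1(x,y)$ lies in a uniformly bounded
neighborhood of $J_0(x,y)$. Hence~(\ref{thin}) gives the first
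hypothesis of Lemma~\ref{guess}. The second holds because there are
finitely many pairs with $d(x,y)\le1$ up to translation. Therefore $G$
is hyperbolic, and (\ref{g}) implies (\ref{h}) in Theorem~\ref{main}.

We record two consequences for later use. First,
$J_0(y,x)\subset J_1(x,y)\cup J_1(y,y)$ by~(\ref{thin}). So $L(x,y)$,
and with it every geodesic from $x$ to $y$, lies in a uniformly
bounded neighborhood of $J_0(x,y)$. Second, there are at most
$\abs{\Gamma_0}$ marks at each position, so Lemma~\ref{dense} yields a
constant $C$ with
\begin{equation}\label{length}
d(1,g)\le C\bigl(\abs{[g]}+1\bigr)\quad\text{for all } g\in G.
\end{equation}

\section{Finite Generation}\label{fg}

Suppose $M(\nu)$ is context--free and the identity has finitely many
names. To finish the proof of Theorem~\ref{main} we show that $G$ is
finitely generated. For each gate $\gamma=(P,Q,\alpha,\beta)$ in
$\Gamma_0$ choose $q_\gamma\in Q$, and let $N$ be the greatest length
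of these words.

\begin{lemma}\label{end}
There is an $n$ such that every $[g]$ of length greater than $n$ has a
$\Gamma_0$--mark $pq$ with $N<\abs q\le n$.
\end{lemma}

\begin{proof}
Otherwise choose for each $n$ an element $g_n$ for which the assertion
fails. For $i<j$ consider the triangle $(g_j\inv,1,g_i\inv)$, whose
sides are $u_0=[g_j]$, $u_1=[g_i\inv]$ and $u_2=[g_ig_j\inv]$. Its leg
at the vertex $1$ is a pair $(a_1,b_1)\in\rho_1$. Changing $a_1$
with $b_1$ fixed affects only $u_0$, which is a shortest name. So
$a_1$ has least length among the words paired with $b_1$ by $\rho_1$.
Since $b_1\rev$ is a prefix of $[g_i\inv]$, the length of $a_1$ is
bounded in terms of $i$ alone. By the choice of $g_j$ it follows that
$\abs{a_1}\le N$ once $j$ is large enough in relation to $i$.

Pass to a subsequence in which the $g_i$ are distinct and
$\abs{a_1}\le N$ for all $i<j$. By Ramsey's theorem we may assume
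further that the tripod and the word $a_1$ are independent of $i<j$.
All the triangles then have the same center $c$. The central marks
$p_{ij}q_{ij}$ on their sides $u_2$ belong to a single gate, and
$$
\alpha(p_{ij})=g_ic,\qquad \beta(q_{ij})=c\inv g_j\inv .
$$
Hence $p_{j,j+1}q_{1j}$ is a name of the identity for every $j\ge2$.
The words $p_{j,j+1}$ are distinct, so these names have unbounded
length. This contradicts our assumption.
\end{proof}

If $[g]=pq$ is a $\gamma$--mark as in Lemma~\ref{end}, then
$g=\nu(pq_\gamma)\cdot\beta(q_\gamma)\inv\beta(q)$. The first factor
has a shorter name than $g$, and the second comes from a finite set.
By induction that set and the finitely many elements with names of
length at most $n$ generate $G$. Theorem~\ref{main} is proved.

Here is the example promised in the introduction. Let $G$ be the free
product of groups $\langle x_i\rangle$ of order two, $i\ge0$. Let
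$R=(ba^*c)^*$, and read the block $ba^ic$ as $x_i$. The names of the
identity are generated by the productions
$$
S\to\epsilon\mid SS\mid bTc,\qquad T\to aTa\mid cSb .
$$
The table is obtained from them by inserting two $\#$'s at boundaries
of blocks. Thus it is context--free, although $G$ is not finitely
generated.

\begin{proof}[Proof of Corollary~\ref{binary}]
A group structure on $\set{0,1}^*$ with context--free table is
hyperbolic by Theorem~\ref{main}. It has exponential growth
by~(\ref{length}), so it is nonelementary. Conversely the shortlex
combing of a nonelementary hyperbolic group is a regular language of
exponential growth. By a theorem of Maurer and Nivat~\cite{MN}, between
any two regular languages of exponential growth there is a bijection
which is a rational transduction. Apply such a bijection onto
$\set{0,1}^*$ to each of the three entries in the shortlex table.
\end{proof}

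\section{All Context--Free Tables}

We turn to Theorem~\ref{all}. If $\tau$ and $\sigma$ exist, then
$M(\nu)$ is obtained from the table of geodesic words by applying
$\tau$ to each of the three entries and then applying $\sigma$. So it is
context--free. For the converse assume $M(\nu)$ is context--free, and
keep the notation of Section~\ref{hyp}.

\begin{lemma}\label{translate}
There is a rational transduction $\tau_0\subset\Delta^*\times R$ such
that $\nu(u)=\ovr w$ for all $(w,u)\in\tau_0$, and
$(w,[\ovr w])\in\tau_0$ for all geodesic words $w$.
\end{lemma}

\begin{proof}
Let $w$ be a geodesic with vertices $1=z_0,\ldots,z_n=g$. On the side
from $1$ to $g$ choose $\Gamma_0$--marks $\mu_t$ with sites uniformly
close to $z_t$, taking $\mu_0$ to be the initial mark. By
Lemma~\ref{marks} their positions change in bounded steps.

To make the positions monotone, let $\lambda_t=\mu_{t'}$ be a mark of
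greatest position among $\mu_0,\ldots,\mu_t$. The positions of
$\mu_0,\ldots,\mu_{t'}$ run from $0$ to at least that of $\mu_t$. So
some $\mu_{t''}$ with $t''\le t'$ is close to $\mu_t$ in position, and
hence in site. Since $w$ is geodesic, $t-t''$ is bounded, and so is
$t-t'$. Thus the site of $\lambda_t$ is within a uniform distance $C$
of $z_t$. Let $\lambda_{n+1}$ be the terminal mark. By
Lemma~\ref{marks} again, the positions of
$\lambda_0,\ldots,\lambda_{n+1}$ increase in steps between $0$ and a
uniform constant $D$.

We build an automaton which guesses such a sequence of marks. Like a
bimachine~\cite{Be}, it keeps track of both the prefix and the suffix.
Let $h$ recognize the languages of the gates in $\Gamma_0$. The states
are the quadruples $(\gamma,f,f',e)$ with
$\gamma=(P,Q,\alpha,\beta)\in\Gamma_0$, $f\in h(P)$, $f'\in h(Q)$, and
$e\in G$ with $d(1,e)\le C$. For each $a\in\Delta\cup\set\epsilon$ and
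each link $s$ from $\gamma$ to $\gamma'$ with $\abs s\le D$ there is
an edge
$$
(\gamma,\,f,\,h(s)f',\,e)\ \xrightarrow{(a,s)}\
(\gamma',\,fh(s),\,f',\,\ovr a\inv e\,\theta(s))
$$
whenever both ends are states. The initial states are those with the
initial gate, $f=1$ and $e=1$. The terminal states are those with the
terminal gate, $f'=1$ and $e=1$.

The marks $\lambda_t$ show that $(w,[g])$ is accepted. Conversely
consider any accepting path, with label $(w,u)$. At a state on this
path let $(w',p)$ be the label read so far, and write $u=pq$. Then
$f=h(p)$ and $f'=h(q)$, so $p\in P$ and $q\in Q$. In particular
$u\in R$. The definition of $\theta$ now gives
$e=\ovr{w'}\inv\alpha(p)$ by induction along the path. At the terminal
state this says that $\ovr w=\nu(u)$.
\end{proof}

It remains to pass from shortest names to all names. The language
$\set{u\#v\mid u\#v\#[1]\in M(\nu)}$ is context--free. Take a grammar
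for it in Chomsky normal form in which every nonterminal is used. Let
$\Lambda$ be the set of nonterminals of rank zero, and let $\sigma$
substitute for each of them the language it derives. Expanding only
nonterminals of rank one produces words $U\#V$ with $U,V\in\Lambda^*$,
and the pairs $(U,V\rev)$ form a rational transduction. Replace each
letter of $U$ by any shortest word derived from it, and call the
resulting rational transduction $\tau_1$.

If $(u,V\rev)\in\tau_1$, then $\sigma(V)$ consists of names of
$\nu(u)\inv$. When $u$ is a shortest name, every name of $\nu(u)\inv$
arises in this way, by the argument of Lemma~\ref{tripods}. Hence
$$
\tau=\set{(w,V)\mid (w\inv,u)\in\tau_0 \text{ and }
(u,V\rev)\in\tau_1\text{ for some }u}
$$
has the property required in Theorem~\ref{all}. It is rational because
it comes from the composite of $\tau_0$ and $\tau_1$ by reversing both
coordinates and renaming letters. Finally, if $\nu$ is
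finite--to--one, each letter of $\Lambda$ derives only finitely many
words. Then $\sigma$ is itself a rational transduction and can be
absorbed into $\tau$.

\section{Grammars of Dimension Two}

This section contains the proof of Theorem~\ref{two}. Hyperbolic
groups satisfy the two algebraic conditions~\cite[Chapter 8]{GH}, and
they have context--free tables. So let $G$ satisfy the algebraic
conditions, fix a choice of generators, and put $\ovr\#=1$.

We use the following normal form for 2--multiple context--free
grammars. A production has a nonterminal $A$, children
$B_1,\ldots,B_k$ with $k\ge0$, and a pair $(f,f')$ of words in the terminal
letters and variables $\xi_1,\xi_1',\ldots,\xi_k,\xi_k'$. Each
variable occurs exactly once in $ff'$, and $\xi_i$ precedes $\xi_i'$.
If each $B_i$ derives a pair of words $(x_i,x_i')$, then $A$ derives
the pair obtained by substituting these words for the variables in
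$(f,f')$. The language consists of the words $xx'$ for which the start
symbol derives $(x,x')$. Deletion of variables is eliminated
in~\cite{S+}, and the condition on their order is arranged by adding a
copy of each nonterminal with its components exchanged.

Choose a representative of each conjugacy class of commensurators of
infinite cyclic subgroups, and call the left cosets of these
representatives \emph{axes}. Each commensurator is its own normalizer,
so it is the stabilizer of exactly one axis. Distinct commensurators
have finite intersection, so an infinite subset of $G$ stabilizes at
most one axis. Moreover, \emph{two infinite subsets $X,Y$ which commute
elementwise stabilize a common axis}. To see this pick elements
$x\in\langle X\rangle$ and $y\in\langle Y\rangle$ of infinite order.
Then $X$ lies in the commensurator of $\langle y\rangle$, and $Y$ in
that of $\langle x\rangle$. Both commensurators contain $x$, so they
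are equal.

A \emph{chain} is a finite sequence of points of $G$, in which we
ignore immediate repetitions. A word determines the chain of values of
its prefixes. A $K$--move deletes an interior point whose two
neighbors are at most $K$ apart, and a chain \emph{collapses} if
$K$--moves reduce it to its endpoints. This is a form of the
triangulations of~\cite{MS}.

\begin{lemma}\label{line}
Given an axis $\ell$ and a constant $C$, there is $K$ such that a
chain collapses if it lies within $C$ of a translate of $\ell$, its
steps have length at most $C$, and its endpoints are at most $C$
apart.
\end{lemma}

\begin{proof}
The $C$--neighborhood of $\ell$ is a finite union of orbits
$\langle z\rangle p$ of an infinite cyclic group. Give $z^np$ height
$n$. For suitable $C'$ and $K$, points at distance at most $C$ differ
in height by at most $C'$, and points differing in height by at most
$C'$ are at distance at most $K$. As long as the maximum or minimum
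height is attained at an interior point, delete that point. This keeps
the height differences of neighbors at most $C'$. Afterwards all
heights lie between those of the endpoints, and the remaining interior
points can be deleted in any order.
\end{proof}

\begin{lemma}\label{collapse}
If all words of a 2--multiple context--free language represent $1$ in
$G$, then there is a single $K$ for which they all collapse.
\end{lemma}

\begin{proof}
Assume every nonterminal is used. For each nonterminal $A$ fix a
derived pair $(x_A,x_A')$. As $(x,x')$ ranges over the pairs derived
from $A$, let $X_A$ be the set of elements $s=\ovr x\,\ovr{x_A}\inv$
and $X_A'$ the set of elements $s'=\ovr{x'}\,\ovr{x_A'}\inv$. Let
$Y_A$ be the set of $g\in G$ for which $\ovr x g\ovr{x'}$ is
independent of the pair. Since $A$ is used, $Y_A$ is not empty. An
element $g$ lies in $Y_A$ exactly when
\begin{equation}\label{conj}
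s'=(\ovr{x_A}g)\inv s\inv(\ovr{x_A}g)
\end{equation}
for all derived pairs. In particular $X_A$ commutes with
$\ovr{x_A}Y_AY_A\inv\ovr{x_A}\inv$.

Call $A$ \emph{finite} if $X_A$ is finite, \emph{axial} if $X_A$ is
infinite and stabilizes an axis $\ell_A$, and \emph{free} otherwise.
If $A$ is axial, then by~(\ref{conj}) $X_A'$ stabilizes an axis
$\ell_A'$, and $\ovr xg\ell_A'=\ell_A$ for all derived $(x,x')$ and
all $g\in Y_A$. If $A$ is free, then $Y_A$ is finite by the fact about
commuting sets. Choose a finite nonempty set $Z_A\subset Y_A$, equal
to $Y_A$ if $A$ is free and containing $1$ if $A$ is the start symbol.

We show by induction on derivations that for suitable constants $C$
and $K$ every pair $(x,x')$ derived from $A$ has the properties below.
Property (a) for the start symbol is the lemma.
\begin{enumerate}
\item[(a)] For $g\in Z_A$ the chain $xgx'$, in which $g$ is a single
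step, collapses.
\item[(b)] If $A$ is finite, then $x$ and $x'$ collapse.
\item[(c)] If $A$ is axial, then $K$--moves reduce $x$ and $x'$ to
chains with steps of length at most $C$ lying within $C$ of $\ell_A$
and $\ell_A'$ respectively.
\end{enumerate}

Let $(x,x')$ come from a production $(f,f')$, and fix $g\in Z_A$. By
(b) collapse each word supplied by a finite child to a single step,
and regard these steps as fixed. From now on $i$ and $j$ index the
other children. The \emph{joints} of $xgx'$ are the points at which
the symbols of $fgf'$ begin or end. The \emph{base chain} is the chain
of joints obtained when each $B_i$ supplies its fixed pair. Let $p_i$
and $p_i'$ be its points at the beginning of $\xi_i$ and $\xi_i'$.

Altogether only finitely many base chains occur. Take $C$ greater than
their diameters, and greater than the distances from their points to
the associated axes $\ell_A$ and $p_i\ell_{B_i}$, where these are
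defined. Take $K\ge C$ large enough for Lemma~\ref{line} to apply to
all these axes.

If $B_i$ supplies a pair with corresponding elements $s_i,s_i'$, put
$t_i=p_is_ip_i\inv$ and $t_i'=p_i's_i'(p_i')\inv$. Each joint is the
corresponding point of the base chain multiplied on the left by the
product, in order, of the $t_i$ and $t_i'$ for the variables which
precede it. Because $g\in Y_A$, the product over all the variables is
$1$ for every choice of pairs. Varying just one pair shows that
$t_i'=t_i\inv$. Say that $i$ and $j$ \emph{cross} if their variables
alternate in $fgf'$. Varying just these two pairs then shows that the
infinite sets $T_i=p_iX_{B_i}p_i\inv$ and $T_j$ commute.

Call the connected components of the crossing relation
\emph{clusters}. By the fact about commuting sets, a cluster either is
a single free child, or consists of axial children whose sets $T_i$
stabilize one axis $\ell$. In the second case
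$p_i\ell_{B_i}=\ell=p_i'\ell_{B_i}'$ for each member $i$. The
\emph{span} of a cluster is the part of $fgf'$ from its first variable
to its last. A cluster not containing $j$ lies wholly inside or wholly
outside the interval from $\xi_j$ to $\xi_j'$. Hence two spans are
disjoint, or else one lies between consecutive variables of the other
cluster. Setting $t_j=1$ outside a span shows that the product of the
$t_i^{\pm1}$ over the span is $1$. So its two endpoints are translates,
by the same element, of the corresponding points of the base chain.

Collapse the spans, innermost first. Consider a cluster whose inner
spans have been collapsed. If it is a free child $B_i$, the part
between $\xi_i$ and $\xi_i'$ is now a translate of a subsequence of
the base chain. This part collapses to one step, whose value lies in
$Y_{B_i}=Z_{B_i}$ by~(\ref{conj}) and the equation $t_i'=t_i\inv$. The
span then collapses by (a). If the cluster has an axis $\ell$, apply
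(c) to its members. As their $t_i$ stabilize $\ell$, the span becomes
a chain with steps of length at most $C$ lying within $C$ of a single
translate of $\ell$. It collapses by Lemma~\ref{line}. When all spans
have been treated, a subsequence of the base chain is left, and (a)
follows.

For (b) and (c) collapse only the spans which lie within $f$ or within
$f'$. Any other cluster has a member with $\xi_i$ in $f$ and $\xi_i'$
in $f'$. Varying this member alone multiplies $\ovr x$ by $t_i$, so
$T_i\subset X_AX_A\inv$. If $A$ is finite, no such cluster exists, and
(b) follows. If $A$ is axial, every such cluster has axis $\ell_A$.
Applying (c) to their members reduces $xgx'$, without deleting the
ends of the step $g$, to a chain with steps of length at most $C$
lying within $C$ of $\ell_A=\ovr xg\ell_A'$. This proves (c).
\end{proof}

Now let $R$ be a regular combing with 2--multiple context--free table,
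and take $K\ge1$ from Lemma~\ref{collapse}. Use shortest words of $R$
as the sides of triangles, and let $h$ recognize $R$. A subword $s$ of
a side has least length among words with the same image under $h$ and
the same value in $G$. Hence there is a constant $D$ such that
$d(1,\ovr s)\le K$ implies $\abs s\le D$.

Consider a triangle $u\#v\#w$ and a letter of $u$. At each stage in
the collapse of the triangle this letter is spanned by one step. Take
the last stage at which both ends of that step are on $u$. The letter
is within $D$ of both ends. Either the collapse is finished, and the
ends are at a vertex of the triangle, or the next move joins one end
to a point of $v$ or $w$. Thus $u$ lies within $D+K$ of the other two
sides, and by cyclic symmetry so does each side. Let $L(x,y)$ be the
union of the sides from $x$ to $y$ and from $y$ to $x$.
Lemma~\ref{guess} shows that $G$ is hyperbolic, and Theorem~\ref{two}
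is proved.

\end{document}
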